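\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\def\NN{{\mathbb N}}
\def\EE{{\mathbb E}}
\def\ophi{{\widehat{\varphi}}}
\begin{document}
\title{A short proof of the rooting theorem\\ for first order limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Christofides and Kr\'al' proved that if a sequence of finite graphs has a first order limit $M$,
then for almost every choice of roots in $M$,
the graphs can be rooted so that they converge to the rooted limit.
We give a short proof of this theorem.
It uses Fubini's theorem and averages one power of an explicit quadratic function.
The same argument also yields the theorem of Hartman, Hons and Ne\v set\v ril on algebraic roots.
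\end{abstract}

\section{Introduction}
\label{sec-intro}

Graph limits describe large graphs through the statistics of small random samples.
The subject developed separately for dense graphs~\cite{bib-borgs,bib-lovasz-szegedy} and
for graphs of bounded degree~\cite{bib-benjamini}; see~\cite{bib-lovasz-book} for an account of both.
Ne\v set\v ril and Ossona de Mendez~\cite{bib-folim1,bib-folim2} gave the two theories a common framework
by testing the samples against first order formulas.

A {\em modeling} is a graph $H$, possibly infinite, with a probability measure on $V(H)$ such that
each first order definable subset of each power $V(H)^k$ belongs to the product $\sigma$-algebra.
We regard finite graphs as modelings by giving them the uniform measure.
The {\em Stone pairing} $\langle\psi,H\rangle$ is the probability that the formula $\psi$ holds in $H$
when its free variables are assigned independent random vertices; for a sentence, it is $0$ or $1$.
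A sequence $(G_n)_{n\in\NN}$ of finite graphs {\em converges} to a modeling $M$
if $\langle\psi,G_n\rangle\to\langle\psi,M\rangle$ for all first order formulas $\psi$.
The same definitions apply to rooted graphs, whose language has a constant for each root.
We work with graphs, but the proofs are the same for any countable relational signature.

The following question comes from~\cite{bib-folim2}.

\begin{problem}
\label{prob-1}
Suppose that $(G_n)_{n\in\NN}$ converges to a modeling $M$, and let $w\in V(M)$.
Can each $G_n$ be given a root so that the resulting sequence converges to $M$ rooted at $w$?
\end{problem}

Christofides and Kr\'al'~\cite{bib-ck} constructed an example where this is impossible, and
they proved that such roots $w$ are exceptional.

\begin{theorem}[Christofides and Kr\'al'~\cite{bib-ck}]
\label{thm-main}
If $(G_n)_{n\in\NN}$ converges to a modeling $M$,
then Problem~\ref{prob-1} has a positive answer for almost every $w\in V(M)$.
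\end{theorem}

Their proof constructs formulas that estimate Stone pairings by sampling and analyzes them with the Chernoff bound.
These formulas are then used to define negligible roots, which are shown to form a null set.
The work closest to our approach is the random lift theorem of Ne\v set\v ril and Ossona de Mendez~\cite{bib-cluster}.
They showed by Fourier analysis that, along a local convergent sequence,
the Stone pairings of local formulas at a random root converge jointly in distribution.
Theorem~\ref{thm-main} can also be reached along these lines:
one passes from convergence of moments to weak convergence of measures, and
then applies the portmanteau theorem at a point in the support of the limit measure.

The purpose of this note is to show that neither sampling estimates nor weak convergence is needed.
We write down a quadratic function that is large exactly at the roots resembling $w$, and
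we average a single power of it.
The ingredients are familiar.
Lemma~\ref{lm-average} is the standard moment computation for random roots;
compare~\cite{bib-cluster} and, for dense graphs, Razborov's flag algebras~\cite{bib-razborov}.
Discarding countably many null cells follows the use of dyadic intervals in~\cite{bib-ck}.
Localizing with powers of a quadratic goes back to Landau's proof of the Weierstrass approximation theorem~\cite{bib-landau}.

In Section~\ref{sec-roots}, we prove Theorem~\ref{thm-main} in the full form given in~\cite{bib-ck},
which allows any finite number of roots (Theorem~\ref{thm-roots}).
In Section~\ref{sec-algebraic}, we apply the same argument to roots that lie in a finite definable set.

\section{Notation}
\label{sec-notation}

Fix a positive integer $m$.
If $H$ is a modeling and $u\in V(H)^m$, then $H_u$ denotes $H$ rooted at the $m$-tuple $u$.
We write $\EE_H f$ for the expectation of a function $f$ on $V(H)^m$ with respect to the product measure.
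List all first order formulas for $m$-rooted graphs as $\varphi_1,\varphi_2,\ldots$, and set
$$t_i(u)=\langle\varphi_i,H_u\rangle\in [0,1]\;\mbox{.}$$
The modeling $H$ is left out of this notation, since it is always the one that $u$ is taken from.

Let $\ophi_i(y,x)$ be the formula for unrooted graphs obtained from $\varphi_i(x)$
by substituting an $m$-tuple $y$ of fresh variables for the $m$ constants.
Some variables of $y$ may not occur in it; this does not affect Stone pairings.
The set defined by $\varphi_i$ in $H_u$ is the section at $u$ of the set defined by $\ophi_i$ in $H$.
So $H_u$ is a modeling and $t_i$ is measurable by Fubini's theorem.\footnote{If
the product measures are completed in the definition of a modeling,
this holds after discarding a null set of tuples $u$, which is enough for Section~\ref{sec-roots}.}

\section{Averaging finds the roots}
\label{sec-roots}

We need one lemma.

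\begin{lemma}
\label{lm-average}
Suppose that $(G_n)_{n\in\NN}$ converges to a modeling $M$.
If $g$ is a real polynomial in finitely many of the functions $t_i$, then $\EE_{G_n}g\to\EE_M g$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $g=t_{i_1}\cdots t_{i_k}$, where the indices may repeat.
Let
$$\psi(y,x^1,\ldots,x^k)=\ophi_{i_1}(y,x^1)\land\cdots\land\ophi_{i_k}(y,x^k)\;\mbox{,}$$
where $y,x^1,\ldots,x^k$ are disjoint tuples of variables.
Once $y$ is set to $u$, the $k$ conjuncts are independent events, so $\psi$ holds with probability $g(u)$.
By Fubini's theorem, $\EE_H g=\langle\psi,H\rangle$ for every modeling $H$, and the lemma follows.
\end{proof}

Theorem~\ref{thm-main} is the case $m=1$ of the next theorem.

\begin{theorem}[Christofides and Kr\'al'~\cite{bib-ck}]
\label{thm-roots}
Suppose that $(G_n)_{n\in\NN}$ converges to a modeling $M$, and let $m$ be a positive integer.
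For almost every $w\in V(M)^m$, there are $m$-tuples $v_n\in V(G_n)^m$ such that
the graphs $G_n$ rooted at $v_n$ converge to $M$ rooted at $w$.
\end{theorem}

\begin{proof}
For each integer $d\ge 2$, partition $V(M)^m$ into {\em $d$-cells}
according to the values of $\lfloor d\,t_1\rfloor,\ldots,\lfloor d\,t_d\rfloor$.
The cells are measurable and there are countably many of them in total,
so almost every $w$ lies in no cell of measure zero.
Fix such a $w$.

Given $d\ge 2$, let $p>0$ be the measure of the $d$-cell containing $w$, and define
$$f(u)=d-\sum_{i=1}^d\bigl(t_i(u)-t_i(w)\bigr)^2\;\mbox{.}$$
This is a polynomial in $t_1,\ldots,t_d$.
It is non-negative on every modeling, and it is at least $d-1/d$ on the $d$-cell containing $w$.
Choose $k\in\NN$ so large that $p\,(d-1/d)^k>(d-2/d)^k$.
By Lemma~\ref{lm-average},
\begin{equation}
\lim_{n\to\infty}\EE_{G_n}f^k=\EE_M f^k\ge p\,(d-1/d)^k>(d-2/d)^k\;\mbox{.}\label{eq-1}
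\end{equation}
Hence there is $n_d$ such that every $G_n$ with $n\ge n_d$ has an $m$-tuple $u$ with $f(u)>d-2/d$, that is,
\begin{equation}
\sum_{i=1}^d\bigl(t_i(u)-t_i(w)\bigr)^2<\frac{2}{d}\;\mbox{.}\label{eq-2}
\end{equation}

We may take $n_2<n_3<\cdots$.
For $n_d\le n<n_{d+1}$, let $v_n$ be an $m$-tuple of $G_n$ satisfying (\ref{eq-2}), and
for $n<n_2$, choose $v_n$ arbitrarily.
Then $t_i(v_n)\to t_i(w)$ for every $i$, which is the required convergence.
\end{proof}

\section{Algebraic roots}
\label{sec-algebraic}

A vertex of a modeling is {\em algebraic} if it lies in a finite set defined by a first order formula.
Such vertices often form a null set, and then Theorem~\ref{thm-main} says nothing about them.
Hartman, Hons and Ne\v set\v ril~\cite{bib-hhn} proved the following theorem
using inclusion-exclusion, Newton's identities and the continuity of the roots of a polynomial.
It also follows from the argument above if we average over the finite set.

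\begin{theorem}[Hartman, Hons and Ne\v set\v ril~\cite{bib-hhn}]
\label{thm-algebraic}
If $(G_n)_{n\in\NN}$ converges to a modeling $M$,
then Problem~\ref{prob-1} has a positive answer for every algebraic vertex $w$ of $M$.
\end{theorem}

\begin{proof}
Set $m=1$.
Let $\xi(y)$ be a formula satisfied by exactly $s$ vertices of $M$, one of which is $w$.
Having exactly $s$ solutions of $\xi$ is expressed by a sentence,
so after omitting finitely many terms we may assume that each $G_n$ has exactly $s$ solutions too.
If $H$ is $M$ or one of the graphs $G_n$, let $\EE'_H$ denote the uniform average over these $s$ vertices.

Take $g$ and $\psi$ as in the proof of Lemma~\ref{lm-average}.
Let $\psi_j(x^1,\ldots,x^k)$ be the formula stating that
at least $j$ vertices $y$ satisfy $\xi(y)\land\psi(y,x^1,\ldots,x^k)$.
Then
$$s\,\EE'_H g=\sum_{j=1}^s\langle\psi_j,H\rangle\;\mbox{,}$$
because both sides equal the expected number of such vertices $y$ for random $x^1,\ldots,x^k$.
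Thus Lemma~\ref{lm-average} holds with $\EE'$ in place of $\EE$.

For $d\ge 2$, define $f$ as in the proof of Theorem~\ref{thm-roots}.
Since $f\ge 0$ and $f(w)=d$, we have $\EE'_M f^k\ge d^k/s$ for every $k\in\NN$.
So (\ref{eq-1}) holds for large $k$ with $\EE'$ in place of $\EE$ and with $p=1/s$, and
the rest of that proof applies unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bib-benjamini}
I.~Benjamini and O.~Schramm:
{\em Recurrence of distributional limits of finite planar graphs},
Electron. J. Probab. {\bf 6} (2001), paper 23.
\bibitem{bib-borgs}
C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi:
{\em Convergent sequences of dense graphs I: Subgraph frequencies, metric properties and testing},
Adv. Math. {\bf 219} (2008), 1801--1851.
\bibitem{bib-ck}
D.~Christofides and D.~Kr\'al':
{\em First-order convergence and roots},
Combin. Probab. Comput. {\bf 25} (2016), 213--221; arXiv:1403.3049.
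\bibitem{bib-hhn}
D.~Hartman, T.~Hons and J.~Ne\v set\v ril:
{\em Structural convergence and algebraic roots},
Combin. Probab. Comput., published online in 2024; arXiv:2310.07045.
\bibitem{bib-landau}
E.~Landau:
{\em \"Uber die Approximation einer stetigen Funktion durch eine ganze rationale Funktion},
Rend. Circ. Mat. Palermo {\bf 25} (1908), 337--345.
\bibitem{bib-lovasz-book}
L.~Lov\'asz:
{\em Large networks and graph limits},
Amer. Math. Soc., Providence, RI, 2012.
\bibitem{bib-lovasz-szegedy}
L.~Lov\'asz and B.~Szegedy:
{\em Limits of dense graph sequences},
J. Combin. Theory Ser. B {\bf 96} (2006), 933--957.
\bibitem{bib-folim1}
J.~Ne\v set\v ril and P.~Ossona de Mendez:
{\em A model theory approach to structural limits},
Comment. Math. Univ. Carolin. {\bf 53} (2012), 581--603; arXiv:1303.2865.
\bibitem{bib-folim2}
J.~Ne\v set\v ril and P.~Ossona de Mendez:
{\em A unified approach to structural limits and limits of graphs with bounded tree-depth},
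Mem. Amer. Math. Soc. {\bf 263} (2020), no.~1272; arXiv:1303.6471.
\bibitem{bib-cluster}
J.~Ne\v set\v ril and P.~Ossona de Mendez:
{\em Cluster analysis of local convergent sequences of structures},
Random Structures Algorithms {\bf 51} (2017), 674--728; arXiv:1510.07788.
\bibitem{bib-razborov}
A.~A.~Razborov:
{\em Flag algebras},
J. Symbolic Logic {\bf 72} (2007), 1239--1282.
\end{thebibliography}

\end{document}
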